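\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\la}{\lambda}
\newcommand{\lh}{\hat\lambda}
\newcommand{\one}{\mathbf 1}
\newcommand{\qbi}[3]{\genfrac{[}{]}{0pt}{}{#1}{#2}_{#3}}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Moments of $p^\ell$-torsion and two recurrences]{Moments of $p^\ell$-torsion in finite abelian groups and two recurrences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Delaunay and Jouhet determined the mixed moments of the numbers of $p^\ell$-torsion points in the Cohen-Lenstra model for class groups and in Delaunay's model for Tate-Shafarevich groups. They deduced that, in the second model, the moments in rank $0$ and rank $1$ differ by an explicit power of $p$. We give a short elementary proof of these results. The joint law of the $p^i$-ranks satisfies two term-by-term identities, and each gives a recurrence for the moments. The first recurrence is solved by the $q$-Pascal rule, and the second is its mirror image. No symmetric functions and no enumeration of subgroups are needed.
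\end{abstract}

\maketitle

\section{Introduction}

This article is concerned with the averages of $|H[p]|^{m_1}\cdots|H[p^\ell]|^{m_\ell}$, where $H$ is a random finite abelian $p$-group following the heuristics of Cohen and Lenstra \cite{CL} or their analogue for Tate-Shafarevich groups \cite{D1}. Delaunay and Jouhet \cite{DJ} found a closed formula for these averages. Their main theorem, which answers a question of Poonen, compares the averages for elliptic curves of rank $0$ and of rank $1$, and makes the heuristics compatible with the model of Poonen and Rains \cite{PR}. Our purpose is to give a simpler proof of both the formula and the comparison.

The proof in \cite{DJ} combines a count of injective homomorphisms, a multidimensional matrix inversion, a summation from \cite{CL}, and a symmetry obtained from Hall-Littlewood functions or from Pontryagin duality. Shen and Van Peski \cite{SVP} gave a simpler proof of the formula, in a different form. They derive it from an identity for Hall-Littlewood polynomials, whose key step is proved by means of modules over a local ring. There is also a standard route through groups. One regards the product above as $|\Hom(A,H)|$ for a fixed group $A$, sorts the homomorphisms by their kernels, and then appeals to the Cohen-Lenstra moments (see \cite[Proposition~4.1]{CL}, \cite[Theorem~5.3]{FK} or \cite[Section~5.1]{FKSW}), to the Birkhoff-Delsarte enumeration of subgroups \cite{Bi,De}, and to duality. The resulting identity must then be carried over from $p$ to $p^2$ to treat Tate-Shafarevich groups.

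None of these tools is used here. We observe that multiplying the joint law of the first $\ell$ ranks by $|H[p^\ell]|-|H[p^{\ell-1}]|$ merely shifts the ranks and a parameter $z$, and that multiplying it by $|H[p^\ell]|-z|H[p^{\ell-1}]|$ merely shifts $z$. Both results follow by induction, for both models at once. The only facts we quote are the orders of the automorphism groups which define the models, and two textbook properties of $q$-binomial coefficients.

\medskip

The definitions and the two theorems are recalled in Section~\ref{averages}. In Section~\ref{durfee}, we obtain the law of the ranks from Durfee squares. Section~\ref{moments} contains the recurrences and their solution. We return to groups in Section~\ref{links}, where we conclude the proofs and give a consequence for Selmer groups.

\section{$u$-averages and the theorems of Delaunay and Jouhet}\label{averages}

\subsection{Notations}
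A \emph{partition} $\la=(\la_1\geq\la_2\geq\cdots)$ is a nonincreasing sequence of nonnegative integers with finite sum $|\la|$. Its conjugate is given by $\la'_i:=\#\{j\mid\la_j\geq i\}$. We write $\la=1^{m_1}2^{m_2}\cdots$ if $i$ occurs $m_i$ times in $\la$, and $\mu\subseteq\la$ if $\mu_i\leq\la_i$ for all $i$ (equivalently, $\mu'_i\leq\la'_i$ for all $i$). We set
$$
(a)_n=(a;q)_n:=\prod_{j=0}^{n-1}(1-aq^j),\qquad \qbi{n}{k}{q}:=\frac{(q)_n}{(q)_k(q)_{n-k}},
$$
the latter being $0$ unless $0\leq k\leq n$. When $0<q<1$, we allow $n=\infty$. The $q$-binomial coefficient is the generating function, by size, of the partitions with at most $k$ parts, each at most $n-k$. For finite $n\geq1$ it satisfies the Pascal rule
\begin{equation}\label{pascal}
\qbi{n}{k}{q}=\qbi{n-1}{k}{q}+q^{n-k}\qbi{n-1}{k-1}{q}
\end{equation}
(see \cite[Chapter~3]{A1} for both facts). Finally, for $\mu\subseteq\la$, define the polynomial
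\begin{equation}\label{coeff}
C_{\la,\mu}(t):=\prod_{i\geq1}t^{\mu'_{i+1}(\la'_i-\mu'_i)}\qbi{\la'_i-\mu'_{i+1}}{\la'_i-\mu'_i}{t}.
\end{equation}

\subsection{The two models}
Let $p$ be a prime and $u\geq0$ a real number. A $p$-group of \emph{type $S$} is a finite abelian $p$-group $G$ with a nondegenerate alternating bilinear pairing $G\times G\to\Q/\Z$, and $\aut^S(G)$ is the group of automorphisms preserving the pairing. The \emph{$u$-averages} of \cite{CL} and \cite{D1} are
\begin{align*}
M_u(h)&:=\prod_{j\geq1}(1-p^{-u-j})\sum_H\frac{|H|^{-u}\,h(H)}{|\aut(H)|},\\
M_u^S(g)&:=\prod_{j\geq1}(1-p^{1-2u-2j})\sum_G\frac{|G|^{1-u}\,g(G)}{|\aut^S(G)|}.
\end{align*}
Here $H$ runs over the isomorphism classes of finite abelian $p$-groups and $G$ over those of $p$-groups of type $S$, the trivial group included.

\subsection{The results}
We shall prove the following two statements. They are Theorems~1 and~12 of \cite{DJ}, which we cite with the numbering of the 2012 preprint. In both, $\la=1^{m_1}2^{m_2}\cdots\ell^{m_\ell}$ is an arbitrary partition and
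$$
g_\la(H):=|H[p]|^{m_1}|H[p^2]|^{m_2}\cdots|H[p^\ell]|^{m_\ell}.
$$

\begin{theorem}\label{main}
We have $M_0^S(g_\la)=p^{m_1+2m_2+\cdots+\ell m_\ell}\,M_1^S(g_\la)$.
\end{theorem}

\begin{theorem}\label{formula}
For every real number $u\geq0$, we have
$$
M_u(g_\la)=\sum_{\mu\subseteq\la}C_{\la,\mu}(p)\,p^{-u|\mu|},\qquad
M_u^S(g_\la)=\sum_{\mu\subseteq\la}C_{\la,\mu}(p^2)\,p^{-(2u-1)|\mu|}.
$$
\end{theorem}

\section{Integer partitions and Durfee squares}\label{durfee}

In this section and the next, $q$ is a fixed real number with $0<q<1$. For $0<z<1/q$, we give to a partition $r=(r_1\geq r_2\geq\cdots)$ the positive weight
$$
w_z(r):=(zq)_\infty\prod_{i\geq1}\frac{z^{r_i}q^{r_i^2}}{(q)_{r_i-r_{i+1}}}.
$$
As we will see in Section~\ref{links}, both models are of this form, with the $r_i$ recording the $p^i$-ranks. The next lemma is known: see \cite[Corollary~11]{D2}, or Fulman's Markov chain \cite{F}. We prove it by Andrews' dissection into successive Durfee squares \cite{A2}, which Huang \cite{Hu} has also applied to sums of Cohen-Lenstra type.

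\begin{lemma}\label{law}
The weights $w_z(r)$ sum to $1$. For $\ell\geq1$, the total weight of the partitions beginning with given terms $r_1\geq\cdots\geq r_\ell\geq0$ is
\begin{equation}\label{W}
W_z(r_1,\dots,r_\ell):=\frac{z^{r_1+\cdots+r_\ell}\,q^{r_1^2+\cdots+r_\ell^2}}{(q)_{r_1-r_2}\cdots(q)_{r_{\ell-1}-r_\ell}}\cdot\frac{(zq^{r_\ell+1})_\infty}{(q)_{r_\ell}}.
\end{equation}
\end{lemma}

\begin{proof}
Let $0\leq n\leq\infty$. Count a partition $\pi$ having $k$ nonzero parts with weight $z^kq^{|\pi|}$, so that the partitions with parts at most $n$ have total weight $1/(zq)_n$. Cut the diagram of such a partition into three pieces: the largest square in its corner, of side $d_1\leq n$; on the right, a partition with at most $d_1$ parts, each at most $n-d_1$; and below, a partition with parts at most $d_1$. The first two pieces contribute $z^{d_1}q^{d_1^2}\qbi{n}{d_1}{q}$. Repeating this on the third piece until nothing is left, we get, with $d_0=n$,
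$$
\frac1{(zq)_n}=\sum_{d}\prod_{i\geq1}z^{d_i}q^{d_i^2}\qbi{d_{i-1}}{d_i}{q}
=\sum_{d}\frac{(q)_n}{(q)_{n-d_1}}\prod_{i\geq1}\frac{z^{d_i}q^{d_i^2}}{(q)_{d_i-d_{i+1}}},
$$
where $d=(d_1\geq d_2\geq\cdots)$ runs over the partitions with $d_1\leq n$. The case $n=\infty$ is the first assertion. The case $n=r_\ell$, $d_i=r_{\ell+i}$ shows that the factors of $w_z(r)$ involving $r_{\ell+1},r_{\ell+2},\dots$ sum to $1/\big((q)_{r_\ell}(zq)_{r_\ell}\big)$. Since $(zq)_\infty/(zq)_{r_\ell}=(zq^{r_\ell+1})_\infty$, this gives \eqref{W}.
\end{proof}

\section{The moments $F_\la(z)$}\label{moments}

Put $x_i(r):=q^{-(r_1+\cdots+r_i)}$, so that $x_0=1$, and put $x^\la:=x_{\la_1}x_{\la_2}\cdots$. For $0<z<1/q$, we define
$$
F_\la(z):=\sum_r w_z(r)\,x^\la(r),
$$
a sum of positive terms, which will turn out to be finite. By Lemma~\ref{law}, we have $F_\emptyset=1$ and, for every $\ell\geq\max(\la_1,1)$,
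\begin{equation}\label{trunc}
F_\la(z)=\sum_{r=(r_1\geq\cdots\geq r_\ell\geq0)}W_z(r)\,x^\la(r).
\end{equation}

\subsection{Two recurrences}
Let $\la\neq\emptyset$ have largest part $\ell$. We denote by $\lh$ the partition obtained by deleting one part equal to $\ell$, and by $\la^-$ the partition obtained by replacing one such part by $\ell-1$. Thus
$$
x^\la=x_\ell\,x^{\lh},\qquad x^{\la^-}=x_{\ell-1}\,x^{\lh}.
$$

\begin{proposition}\label{rec}
With these notations, we have
\begin{align}
F_\la(z)&=F_{\la^-}(z)+z^\ell q^{-|\lh|}F_{\lh}(qz)&&(0<z<1/q),\label{rec1}\\
F_\la(z)&=zF_{\la^-}(z)+F_{\lh}(z/q)&&(0<z<1).\label{rec2}
\end{align}
\end{proposition}

\begin{proof}
Let $r=(r_1\geq\cdots\geq r_\ell\geq0)$ and $\one=(1,\dots,1)$. We claim that
\begin{align}
(x_\ell-x_{\ell-1})\,W_z(r)&=z^\ell\,W_{qz}(r-\one),\label{shift1}\\
(x_\ell-zx_{\ell-1})\,W_z(r)&=W_{z/q}(r),\label{shift2}
\end{align}
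where $W_{qz}(r-\one)$ means $0$ if $r_\ell=0$. The multipliers on the left are $q^{-|r|}(1-q^{r_\ell})$ and $q^{-|r|}(1-zq^{r_\ell})$. Comparing with \eqref{W}, we see that \eqref{shift2} follows from
$$
q^{-|r|}z^{|r|}=(z/q)^{|r|},\qquad(1-zq^{r_\ell})(zq^{r_\ell+1})_\infty=\big((z/q)\,q^{r_\ell+1}\big)_\infty.
$$
Both sides of \eqref{shift1} vanish if $r_\ell=0$. Otherwise $s=r-\one$ has the same successive differences as $r$, and \eqref{shift1} follows from
$$
q^{-|r|}z^{|r|}q^{\sum r_i^2}=z^\ell(qz)^{|s|}q^{\sum s_i^2},\qquad
(1-q^{r_\ell})\frac{(zq^{r_\ell+1})_\infty}{(q)_{r_\ell}}=\frac{\big((qz)\,q^{s_\ell+1}\big)_\infty}{(q)_{s_\ell}}.
$$
Now move the terms in $x_{\ell-1}$ to the right-hand sides, so that all terms are nonnegative, multiply by $x^{\lh}(r)$, and sum over $r$ using \eqref{trunc}. Identity \eqref{shift2} gives \eqref{rec2}. Identity \eqref{shift1} gives \eqref{rec1}, because $x_i(r)=q^{-i}x_i(r-\one)$ and hence $x^{\lh}(r)=q^{-|\lh|}x^{\lh}(r-\one)$.
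\end{proof}

\noindent
{\bf Remark.} Lowering all the indices by one is the classical way to find $q$-difference equations for multiple sums of Rogers-Ramanujan type. For a single rank, shift identities of this kind are also the starting point of Stein's method in the work of Fulman and Goldstein \cite{FG}.

\subsection{Symmetry and closed form}
By induction on $|\la|$, relation \eqref{rec1} shows that $F_\la(z)$ is finite and is a polynomial in $z$. From now on $F_\la$ denotes this polynomial, so that \eqref{rec1} and \eqref{rec2} hold for all $z$. Comparing the two recurrences gives the symmetry of \cite[Theorem~5]{DJ}.

\begin{theorem}\label{mirror}
For every partition $\la$, we have $z^{|\la|}F_\la(1/z)=F_\la(z)$.
\end{theorem}

\begin{proof}
We argue by induction on $|\la|$, starting from $F_\emptyset=1$. Using \eqref{rec2} at $1/z$, then the induction hypothesis, and then \eqref{rec1}, we find
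\begin{align*}
z^{|\la|}F_\la(1/z)&=z^{|\la^-|}F_{\la^-}(1/z)+z^\ell q^{-|\lh|}\,(qz)^{|\lh|}F_{\lh}\big(1/(qz)\big)\\
&=F_{\la^-}(z)+z^\ell q^{-|\lh|}F_{\lh}(qz)=F_\la(z).\qedhere
\end{align*}
\end{proof}

The closed form only requires the first recurrence.

\begin{theorem}\label{closed}
For every partition $\la$, we have $\displaystyle F_\la(z)=\sum_{\mu\subseteq\la}C_{\la,\mu}(1/q)\,z^{|\mu|}$.
\end{theorem}

\begin{proof}
Both sides equal $1$ for $\la=\emptyset$, so it suffices to check that the right-hand side satisfies \eqref{rec1}. Let $t=1/q$ and $\ell=\la_1\geq1$. For $\mu\subseteq\la$, write $a_i=\la'_i$ and $b_i=\mu'_i$. In \eqref{coeff}, the factors with $i>\ell$ equal $1$, and by \eqref{pascal} the factor with $i=\ell$ is
$$
\qbi{a_\ell}{b_\ell}{t}=\qbi{a_\ell-1}{b_\ell}{t}+t^{a_\ell-b_\ell}\qbi{a_\ell-1}{b_\ell-1}{t}.
$$
This splits $C_{\la,\mu}(t)$ into two terms.

The first term vanishes unless $b_\ell<a_\ell$, that is, unless $\mu\subseteq\la^-$. It then equals $C_{\la^-,\mu}(t)$, since passing from $\la$ to $\la^-$ lowers only $a_\ell$, which occurs in no other factor.

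The second term vanishes unless $b_\ell\geq1$, that is, unless $\mu=(\ell,\rho_1,\rho_2,\dots)$ with $\rho\subseteq\lh$. Passing from $(\la,\mu)$ to $(\lh,\rho)$ lowers $a_i$ and $b_i$ by one for all $i\leq\ell$. For $i<\ell$, this leaves the $i$-th binomial coefficient in \eqref{coeff} unchanged and lowers the exponent of $t$ by $a_i-b_i$. The second term is therefore
$$
t^{\sum_{i\leq\ell}(a_i-b_i)}\,C_{\lh,\rho}(t)=t^{|\lh|-|\rho|}\,C_{\lh,\rho}(t).
$$
Multiplying by $z^{|\mu|}$ and summing, we obtain the required relation
$$
\sum_{\mu\subseteq\la}C_{\la,\mu}(t)z^{|\mu|}=\sum_{\mu\subseteq\la^-}C_{\la^-,\mu}(t)z^{|\mu|}+z^\ell t^{|\lh|}\sum_{\rho\subseteq\lh}C_{\lh,\rho}(t)(z/t)^{|\rho|}.\qedhere
$$
\end{proof}

\noindent
{\bf Examples.} With $t=1/q$, relation \eqref{rec1} gives $F_{(\ell)}=1+z+\cdots+z^\ell$, and then
\begin{align*}
F_{(1,1)}&=1+(1+t)z+z^2,\\
F_{(2,1)}&=1+(1+t)z+(1+t)z^2+z^3,\\
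F_{(2,2)}&=1+(1+t)z+(1+t+t^2)z^2+(1+t)z^3+z^4.
\end{align*}

\noindent
{\bf Remark.} By \cite{Bi,De}, the number $C_{\la,\mu}(p)$ counts the subgroups of $\bigoplus_j\Z/p^{\la_j}\Z$ isomorphic to $\bigoplus_j\Z/p^{\mu_j}\Z$. From this point of view, \eqref{rec2} is Stehling's recurrence \cite{St} for the number of subgroups of a given order, and \eqref{rec1} is its dual. So the recurrences are not new as relations between polynomials. What shortens the proof is that the averages satisfy them directly, through \eqref{shift1} and \eqref{shift2}.

\section{Links with finite abelian groups}\label{links}

\subsection{Proofs of Theorems~\ref{main} and~\ref{formula}}
For a partition $r$, let $H_r$ be the direct sum of the groups $(\Z/p^i\Z)^{r_i-r_{i+1}}$, $i\geq1$. Then $|H_r|=p^{|r|}$ and $|H_r[p^i]|=p^{r_1+\cdots+r_i}$. The $H_r$ represent each class of finite abelian $p$-groups once, and the $G_r:=H_r\times H_r$ represent each class of $p$-groups of type $S$ once, the pairing being unique up to isomorphism. Moreover (see \cite[Chapter~II, (1.6)]{M} and \cite{D1}),
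\begin{align*}
|\aut(H_r)|&=\prod_{i\geq1}p^{r_i^2}\,(p^{-1};p^{-1})_{r_i-r_{i+1}},\\
|\aut^S(G_r)|&=p^{|r|}\prod_{i\geq1}p^{2r_i^2}\,(p^{-2};p^{-2})_{r_i-r_{i+1}}.
\end{align*}
Hence the weight of $H_r$ in $M_u$ is $w_z(r)$ with $(q,z)=(p^{-1},p^{-u})$, and for this $q$ we have $|H_r[p^i]|=x_i(r)$. Likewise, the weight of $G_r$ in $M_u^S$ is $w_z(r)$ with $(q,z)=(p^{-2},p^{1-2u})$, and for this $q$ we have $|G_r[p^i]|=x_i(r)$. In both cases $0<z<1/q$, so
$$
M_u(g_\la)=F_\la(p^{-u})\quad(q=p^{-1}),\qquad M_u^S(g_\la)=F_\la(p^{1-2u})\quad(q=p^{-2}).
$$
Theorem~\ref{formula} is now Theorem~\ref{closed}. With $q=p^{-2}$, Theorem~\ref{mirror} gives
$$
M_0^S(g_\la)=F_\la(p)=p^{|\la|}F_\la(1/p)=p^{|\la|}M_1^S(g_\la),
$$
which is Theorem~\ref{main}.\qed

\subsection{A consequence for Selmer groups}
Set $S_\la:=M_0^S(g_\la)$. According to \cite[Conjecture~4]{DJ}, the number $S_{\ell^m}$ should be the $m$-th moment of the order of the $p^\ell$-Selmer group of elliptic curves over $\Q$ (see also \cite[Section~5.5]{BKLPR}). These numbers obey a very simple rule.

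\begin{corollary}
We have $S_\emptyset=1$, and $S_\la=S_{\la^-}+p^{|\la|}S_{\lh}$ for $\la\neq\emptyset$.
\end{corollary}

\begin{proof}
Take $q=p^{-2}$ and $z=p$ in \eqref{rec1}. The last term is $p^{\ell+2|\lh|}F_{\lh}(1/p)$, which equals $p^{\ell+|\lh|}F_{\lh}(p)$ by Theorem~\ref{mirror}.
\end{proof}

For $\la=1^m$, both $\la^-$ and $\lh$ equal $1^{m-1}$, and we recover at once the moments $S_{1^m}=\prod_{j=1}^m(1+p^j)$ of Poonen and Rains \cite[Proposition~2.22]{PR}.

\end{document}
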